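\documentclass[prd,12pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\UU}{\mathbf{U}}
\begin{document}

\title{Optimal parameter errors from higher signal harmonics in extreme mass-ratio inspirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical Fisher-matrix studies indicate that higher harmonics sharpen the distance and orientation of an extreme mass-ratio inspiral by up to six orders of magnitude. We determine the errors that can actually be reached at finite signal-to-noise ratio $\rho$, for every viewing angle and for circular, eccentric and inclined Kerr orbits. Under two explicit conditions on the mode amplitudes, the errors are controlled by the strength $\epsilon$ of the $m=1,3$ harmonics and the strength $\beta$ of the $m=0$ quadrupole. The worst fractional distance error is of order $\min\{\rho^{-1/2},\epsilon^{-2/3}\rho^{-1},(\beta\rho)^{-1}\}$. No estimator does better, and maximum likelihood attains this order when the intrinsic parameters and sky position are known. For circular orbits with small $\epsilon$ we find the crossover between the first two laws in closed form, including its constants. The gain from higher harmonics is then at most of order $\rho^{1/2}$ in distance and $1+\epsilon\rho^{3/4}$ in the angles, so the Fisher gains cannot be realized. We also obtain the Fisher errors analytically, explain why the gain ends near an inclination of one radian, and show that the gain for masses and spin depends on the mass of the system.
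\end{abstract}

\maketitle

\section{Introduction}

The gravitational waves (GWs) of a compact binary are a superposition of multipoles $(l,m)$, led by the pair $(2,\pm2)$. This pair is a poor probe of the source geometry. Its two circular polarizations have the amplitude ratio $\tan^4(\iota/2)$, so a small inclination $\iota$ is easily confused with a change of the luminosity distance $d_L$. Cutler and Flanagan derived the resulting Fisher errors and the non-Gaussian posterior \cite{CF}, and the problem was revisited in Refs.~\cite{CM,Usman}. Higher harmonics lift the degeneracy. Fairhurst \textit{et al.} use their signal-to-noise ratios (SNRs) to build approximate posteriors \cite{simple}, and Singh \textit{et al.} showed that the Fisher matrix misrepresents the quadrupole likelihood at small inclination \cite{Singh}. Numerical studies find that eccentricity helps in a similar way \cite{Yang,Tibrewal}.

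For massive black hole binaries seen by the Laser Interferometer Space Antenna (LISA), the benefit of higher harmonics has been established by Fisher and Bayesian calculations \cite{Arun,Marsat}. Analytic Fisher estimates exist for the ringdown \cite{Baibhav}.

Extreme mass-ratio inspirals (EMRIs) have especially strong harmonics. With relativistic waveforms, Piovano \textit{et al.} found Fisher gains of one order of magnitude in distance and two in orientation \cite{Piovano}. Zhang, Dai and Liang surveyed all inclinations for circular equatorial orbits \cite{ZDL}. They reported gains of five to six orders of magnitude in $(\iota,d_L,\psi,\Phi_0)$ near $\iota=0$, where $\psi$ is the polarization angle and $\Phi_0$ the initial phase. They found negligible gains above $\iota=1$ and for the intrinsic parameters, and concluded that none of this depends on mass or spin. Later work has extended the waveforms and examined their mode content \cite{Khalvati,FEW,SN}. These studies are numerical. To our knowledge, the best attainable error has not been determined as a function of inclination, SNR and harmonic strength.

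In this paper we determine it, with matching lower and upper bounds (Theorem~\ref{rates}) and, for circular orbits, with sharp constants (Theorem~\ref{sharp}). The quadrupole-only exponents that appear as a special case are implicit in Refs.~\cite{CF,Usman}. What is new is their dependence on the other harmonics and the proof of optimality. Section~\ref{method} sets up the signal model and the measure of error. Section~\ref{waveform} rewrites the waveform in variables that are regular at $\iota=0$. Section~\ref{PE} contains the results and their derivations, and Sec.~\ref{conclusion} concludes. All numbers quoted are evaluations of closed formulas.

\section{Method}
\label{method}

At adiabatic order, the Teukolsky solution for a small body on a bound Kerr orbit gives the complex strain \cite{DH,FEW}
\begin{equation}
H\equiv h_+-ih_\times=\frac{e^{-2i\psi}}{d_L}\sum_{lm}H_{lm}(t)\,{}_{-2}Y_{lm}(\iota,0)\,e^{-im\Phi_0},
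\qquad H_{lm}=\sum_{kn}A_{lmkn}(t)e^{-i\varphi_{mkn}(t)} .
\end{equation}
Here $\iota$ is the angle between the line of sight and the spin axis, and we write $c=\cos\iota$, $s=\sin\iota$. We keep any finite set of oscillating modes that respects the symmetry $A_{l,-m,-k,-n}=(-1)^{l+k}A^*_{lmkn}$. Unless stated otherwise, the intrinsic parameters and the sky position are fixed.

Collect the terms with the same $j=(m,k,n)$ as $H=\sum_ja_j(t)e^{-i\varphi_j}$, and let $f_j$ be their frequencies. Apart from a common Doppler delay, channel $\alpha$ of the detector records $\mathrm{Re}(F_\alpha H)$ with $F_\alpha=F^+_\alpha+iF^\times_\alpha$. The noise is Gaussian with spectral density $S_n$. In the stationary-phase approximation only $j$ and $-j$ interfere, and the noise-weighted norm of the signal $h$ is
\begin{equation}
\label{norm}
\|h\|^2=\sum_j\int\frac{G(t)}{S_n(|f_j|)}\Big[|a_j|^2+\mathrm{Re}(\chi\,a_ja_{-j})\Big]dt,
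\qquad G=\sum_\alpha|F_\alpha|^2,\quad \chi=\frac1G\sum_\alpha F_\alpha^2 .
\end{equation}
We take Eq.~\eqref{norm} as the definition of the model. The SNR is $\rho=\|h\|$.

Let $\|H\|_0$ be the same norm without the $\chi$ term. It describes a detector that is equally sensitive to both polarizations, and in it different $m$ are orthogonal. Since ${}_{-2}Y_{l,-m}(\iota,0)=(-1)^l{}_{-2}Y_{lm}(\pi-\iota,0)$, the reflection $(\iota,\psi,j)\to(\pi-\iota,-\psi,-j)$ preserves $\|\cdot\|_0$ and only conjugates $\chi$ in $\|\cdot\|$. We may therefore take the true source to have $0\le\iota\le\pi/2$. Competing templates are unrestricted.

The long-wavelength response of LISA \cite{Cutler} gives $|\chi|=\sin^4\theta/(1+6\cos^2\theta+\cos^4\theta)$, where $\theta(t)$ is the angle of the source from the normal to the constellation. Hence $|\chi|<1$ except at isolated times. The complex span $\mathcal S$ of the $H_{lm}$ has finite real dimension $\nu$, so there is a $\gamma>0$ with
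\begin{equation}
\label{frame}
\gamma\|H\|_0\le\|h\|\le\gamma^{-1}\|H\|_0\qquad(H\in\mathcal S).
\end{equation}

We denote the Fisher error of a parameter $\xi$ by $\sigma_\xi$. To avoid linearizing the waveform, we also use the resolution
\begin{equation}
\Delta_\xi(\lambda)=\max\{|\xi'-\xi|:\ \|h'-h\|\le\lambda\},
\end{equation}
where $h'$ runs over all distances and orientations. Differences of $\psi$ and $\Phi_0$ are taken modulo $\pi/2$. This is the modulus of continuity of estimation theory \cite{DL}, and it bounds the attainable error on both sides.

For the lower bound, suppose that $\|h'-h\|\le1$. Any test between the two signals then has an average error probability of at least $0.30$, the Gaussian tail beyond $1/2$. An estimator whose error is below $|\xi'-\xi|/2$ provides such a test. Thus every estimator misses by at least $\Delta_\xi(1)/2$ with probability at least $0.30$, at one of the two sources. Further unknown parameters cannot weaken this bound.

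For the upper bound, let $N$ be the projection of the noise on the signals from $\mathcal S$. The maximum-likelihood template $\hat h$ is at least as close to $h+N$ as $h$ is, so $\|\hat h-h\|\le2\|N\|$. Its error is therefore at most $\Delta_\xi(\lambda)$ whenever $\|N\|^2\le\lambda^2/4$, and $\|N\|^2$ is chi-square distributed with $\nu$ degrees of freedom.

\section{Waveform including higher harmonics}
\label{waveform}

The Euler angles are singular at $\iota=0$. We replace the four exterior parameters by two complex numbers,
\begin{equation}
\label{chart}
X=\frac{\mathcal A}{d_L}\cos^4\frac\iota2\;e^{-2i(\Phi_0+\psi)},\qquad \zeta=\tau e^{i\Phi_0},\qquad \tau=\tan\frac\iota2 .
\end{equation}
Related variables were used for the quadrupole in Refs.~\cite{CF,Marsat}. The function ${}_{-2}Y_{lm}(\iota,0)$ is $\cos^{|m+2|}(\iota/2)\sin^{|m-2|}(\iota/2)$ times a polynomial in $c$. It follows that $H=X\,\UU(\zeta)$, with $\UU$ smooth on the whole plane. We choose $\mathcal A>0$ so that $\|\UU(0)\|_0=1$.

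The $m=2$ part of $\UU$ is a vector-valued polynomial $\PP(c)$, and the $m=-2$ part is $\zeta^4\QQ(c)$. By reflection, $\QQ(c)$ is an isometric image of $\PP(-c)$. Put $\ee_2=\PP(1)$ and $\ee_{-2}=\QQ(-1)$, and write the $(2,0)$ mode as $\beta\zeta^2\ee_0$ with $\beta\ge0$ and $\|\ee_0\|_0=1$. Then
\begin{equation}
\label{U}
\UU(\zeta)=\ee_2+\beta\zeta^2\ee_0+\zeta^4\ee_{-2}+\ww(\zeta),\qquad
\ww(\zeta)=\zeta\,\ww_1+\zeta^*\ww_3+O(|\zeta|^2),
\end{equation}
where $\ww_1$ and $\ww_3$ belong to $m=1$ and $m=3$. We define
\begin{equation}
4\epsilon^2=\|\ww_1\|_0^2+\|\ww_3\|_0^2 .
\end{equation}
At small $\iota$ these two harmonics carry an SNR of $\epsilon\iota\rho$. The number $\beta$ vanishes for circular equatorial orbits and is generated by eccentricity or orbital tilt.

The finite-SNR results use two conditions, with a constant $K\ge2$.
\begin{itemize}
\item[(A)] $\epsilon,\beta\le K$, and the first and second derivatives of $\ww$ on $|\zeta|\le2$ have norm at most $K\epsilon$.
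\item[(B)] $\|d\PP/dc\|_0\le\|\PP\|_0$ for $-1\le c\le1$.
\end{itemize}
Condition (A) says that $\epsilon$ sets the size of the remaining modes. For any given waveform with $\epsilon>0$ it holds with some $K$. Condition (B) says that the $l>2$ modes do not distort the $m=2$ pattern too much.

The main waveform of Ref.~\cite{ZDL} is the circular one with amplitudes through half a post-Newtonian order \cite{BIWW}. Let $v=(M\Omega)^{1/3}$, with $M$ the central mass and $\Omega$ the orbital frequency. Up to a common factor and constant phases, the amplitudes are
\begin{equation}
\label{PN}
a_{\pm2}=v^2(1\pm c)^2,\qquad a_{\pm3}=\tfrac98v^3s(1\pm c)^2,\qquad a_{\pm1}=\tfrac18v^3s(1\pm c)(5\pm c).
\end{equation}
Write $S_m=S_n(m\Omega/2\pi)$, and let $\langle\cdot\rangle$ be the time average weighted by $G|a_2|^2/S_2$ at $\iota=0$. Then
\begin{equation}
\epsilon^2=b^2+\tfrac{9}{64}\big\langle v^2S_2/S_1\big\rangle,\qquad b^2=\tfrac{81}{64}\big\langle v^2S_2/S_3\big\rangle .
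\end{equation}
For white noise, $\epsilon\simeq1.19\langle v^2\rangle^{1/2}$.

For this waveform $\PP$ is constant, and $\ww$ is a sum of four fixed smooth functions with coefficients bounded by $\epsilon$. So (A) and (B) hold for every mass and spin, with $K$ the larger of $\epsilon$ and an absolute constant. The same reasoning applies to the $l=2$ waveform of any eccentric or inclined orbit, once $K\ge\beta$. For circular Teukolsky waveforms with any fixed set of multipoles that includes $(3,\pm3)$, one has $\ww=O(v)$, $\epsilon$ of order $v$, and $d\PP/dc=O(v^2)$. Both conditions then hold uniformly at small $v$, provided the ratios $S_m/S_2$ stay bounded above and below.

\section{Parameter Estimation Errors}
\label{PE}

\subsection{Fisher errors}

Regard $G|a_j|^2dt/S_n(|f_j|)$, normalized to one, as a probability distribution over $(j,t)$, with mean $\E$ and variance $\Var$. At an inclination where no $a_j$ has a node, put $L=\partial_\iota\ln a_j$.

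\begin{theorem}
\label{fisher}
(a) For $\chi=0$ and any set of modes,
\begin{equation}
\label{exact}
\sigma_\iota^{-2}=\rho^2\big(\Var\mathrm{Re}L+J\big),\qquad
\sigma_{\ln d_L}^2=\rho^{-2}+(\E\,\mathrm{Re}L)^2\sigma_\iota^2,
\end{equation}
where $J=\min_{p,q}\E(\mathrm{Im}L-pm-q)^2$. If $L$ is real, then $\sigma_{\Phi_0}^{-2}=\rho^2\Var m$ and $\sigma_\psi^2=\tfrac14\E(m^2)\,\sigma_{\Phi_0}^2$.

(b) Let $\chi$ be arbitrary and $\epsilon>0$. Let the intrinsic parameters and the sky position be free, and suppose that their Fisher matrix together with $X$ is nonsingular at $\zeta=0$. Then $\sigma_\iota$, $\iota\sigma_{\Phi_0}$ and $\iota\sigma_\psi$ all tend to $1/(\epsilon\rho)$ as $\iota\to0$.
\end{theorem}

\begin{proof}
(a) By Eq.~\eqref{norm}, the Fisher quadratic form divided by $\rho^2$ is
\[
\E(\mathrm{Re}L\,\delta\iota-\delta\ln d_L)^2+\E(\mathrm{Im}L\,\delta\iota-m\,\delta\Phi_0-2\delta\psi)^2 .
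\]
Minimizing the second term over $\delta\Phi_0$ and $\delta\psi$ leaves $J\delta\iota^2$. Inverting the remaining $2\times2$ matrix gives Eq.~\eqref{exact}. For real $L$ the two terms decouple, and inverting the second gives the phase errors.

(b) Use the coordinates \eqref{chart}. At $\zeta=0$ the derivatives with respect to $\zeta$ lie in $m=1,3$, and all other derivatives lie in $m=2$. The Fisher matrix is therefore block diagonal, with $\zeta$ block $4\epsilon^2\rho^2|\delta\zeta|^2$. The limits follow by continuity from $\iota=2\arctan|\zeta|$, $\Phi_0=\arg\zeta$ and $\psi=-\Phi_0-\frac12\arg X$.
\end{proof}

Part (b) shows that even harmonics add nothing to the face-on angular errors. This agrees with the numerical finding that the $(3,2)$ and $(4,4)$ modes do not help \cite{ZDL}.

For a circular orbit with the modes $l=|m|$, we have $a_m\propto s^{|m|-2}(1+c\,\mathrm{sgn}\,m)^2$, whatever the radial amplitudes are. Thus $|m|$ and $\mathrm{sgn}\,m$ are independent, and $L=(|m|c-2\,\mathrm{sgn}\,m)/s$. With $D=1+6c^2+c^4$ one finds $\Var(\mathrm{sgn}\,m)=s^8/D^2$, so
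\begin{equation}
\sigma_\iota^{-2}=\rho^2\left(\frac{c^2}{s^2}\Var|m|+\frac{4s^6}{D^2}\right).
\end{equation}
Let $R_\xi$ be the ratio of the Fisher error without higher harmonics to the error with them. Adding $(3,\pm3)$ to the quadrupole gives $\Var|m|=b^2s^2/(1+b^2s^2)^2$ and multiplies $\rho^2$ by $1+b^2s^2$. Hence
\begin{equation}
\label{R}
R_\iota^2=1+b^2s^2+\frac{b^2c^2D^2}{4s^6(1+b^2s^2)} .
\end{equation}
The factor $c^2D^2/4s^6$ decreases with $\iota$ and is below $1.66$ at $\iota=1$. For $1\le\iota\le\pi/2$ we therefore have $R_\iota^2\le1+2.66\,b^2$, a gain of less than $20\%$ at $b=0.4$. At small angles $R_\iota\simeq4b/\iota^3$. The gain thus sets in near $\iota\simeq(4b)^{1/3}$, and the cube root explains why this angle changes so little with mass and spin. However, $R_\iota$ diverges as $\iota\to0$, so its largest value in a numerical survey is set by the smallest angle sampled.

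\subsection{Errors at finite SNR}

From now on (A) and (B) are assumed. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive factors that depend only on $K$ and $\gamma$. Terms with a vanishing denominator are omitted from minima.

\begin{theorem}
\label{rates}
There is a $\delta_0(K,\gamma)>0$ with the following property. For $\delta=\lambda/\rho\le\delta_0$ and every orientation, put
\begin{equation}
r=\min\left\{\delta^{1/4},\ \Big(\frac\delta\beta\Big)^{1/2},\ \frac{\delta}{\epsilon+\beta s+s^3}\right\}.
\end{equation}
Then
\begin{equation}
\label{laws}
\Delta_\iota\asymp r,\qquad \Delta_{\ln d_L}\asymp\delta+r(s+r),\qquad
\Delta_\psi\asymp\Delta_{\Phi_0}\asymp\min\left\{1,\frac{\delta}{\epsilon s+\beta s^2+s^4}\right\}.
\end{equation}
At fixed $\rho$, the worst case over orientations is
\begin{equation}
\label{worst}
\max\Delta_{\ln d_L}\asymp\min\big\{\delta^{1/2},\ \delta\,\epsilon^{-2/3},\ \delta/\beta\big\}.
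\end{equation}
\end{theorem}

These laws give $\Delta_\xi(\lambda)\lesssim\lambda^2\Delta_\xi(1)$ for $1\le\lambda\le\delta_0\rho$. By Sec.~\ref{method}, they are thus the optimal errors, and maximum likelihood attains them up to a factor that also depends on $\nu$ and the confidence level.

The main step is to control all templates close to the signal, including those with very different angles. For a template $(X',\zeta')$ put $y=X'/X-1$ and $\hat\tau=\max(\tau,\tau')$. Define $g(\tau)=\epsilon\tau+\beta\tau^2+\tau^4$ and $\tau_0=1/(4K^{3/2})$.

\begin{lemma}
If $\tau\le1$ and $\|H-H'\|_0\le\delta|X|$ with $\delta$ small enough in terms of $K$, then $\tau'\le2$ and
\begin{equation}
\label{lem1}
|y|+|g(\tau)-g(\tau')|+g(\tau)\,|e^{4i\Phi_0}-e^{4i\Phi_0'}|\lesssim\delta .
\end{equation}
If also $\hat\tau\le\tau_0$, then
\begin{equation}
\label{lem2}
\epsilon|\zeta-\zeta'|+\beta|\zeta^2-\zeta'^2|+|\zeta^4-\zeta'^4|\lesssim\delta .
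\end{equation}
\end{lemma}

\begin{proof}
All norms in this proof are $\|\cdot\|_0$, so the hypothesis holds separately for each $m$. By (B), $\|\PP\|$ and $\|\QQ\|$ lie between $e^{-2}$ and $e^2$.

\textit{Step 1: the polarization ratio.} Let $n_\pm$ be the norms of the $m=\pm2$ parts of $H$. Their ratio is
\[
q(\tau)=n_-/n_+=\tau^4\,\|\PP(-c)\|/\|\PP(c)\|\ge e^{-2}\tau^4 .
\]
Since $\tau\,dc/d\tau=-s^2$, condition (B) gives $d\ln q/d\ln\tau\ge4-2s^2\ge2$. Hence $dq/d\tau\ge2e^{-2}\tau^3$, and $q\le q(1)=1$ at the true source. Now $|n_\pm-n'_\pm|\le\delta|X|$, so $n_+'\ge(e^{-2}-\delta)|X|$, which excludes $\iota'=\pi$. Also
\[
|q-q'|\,n_+'\le q|n_+-n_+'|+|n_--n_-'|\le2\delta|X| .
\]
It follows that $|\tau^4-\tau'^4|\lesssim\delta$, and in particular $\tau'\le2$. The $m=2$ part also gives
\begin{equation}
\label{ybound}
|y|\le e^2\big(\delta+\|\PP(c)-\PP(c')\|\big).
\end{equation}
Below we use the elementary inequality
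\begin{equation}
\label{elem}
\tau^p|e^{ip\Phi_0}-e^{ip\Phi_0'}|\le2|\zeta^p-\zeta'^p|\qquad(p=1,2,4).
\end{equation}

\textit{Step 2: $\hat\tau>\tau_0$.} Step 1 gives $|\tau-\tau'|\lesssim\delta$, so $\tau\ge\tau_0/2$. By (B), $\PP$ and $\QQ$ change by $O(\delta)$, and Eq.~\eqref{ybound} gives $|y|\lesssim\delta$. The $m=-2$ part, $\|\zeta^4\QQ(c)-(1+y)\zeta'^4\QQ(c')\|\le\delta$, then gives $|\zeta^4-\zeta'^4|\lesssim\delta$. With Eq.~\eqref{elem} this proves Eq.~\eqref{lem1}.

\textit{Step 3: $\hat\tau\le\tau_0$.} Put $z=|\zeta-\zeta'|$. The $m=2$ part of $\ww$ is $\PP(c)-\ee_2$, whose gradient vanishes at $\zeta=0$. By (A) and Eq.~\eqref{ybound},
\[
|y|\le e^2(\delta+K\tau_0\,\epsilon z).
\]
By Taylor's theorem, the $m=1,3$ part of $\ww(\zeta)-\ww(\zeta')$ has norm at least $(2-K\tau_0)\epsilon z\ge\epsilon z$. Moreover $\|\ww(\zeta')\|\le K^2\tau_0$. The hypothesis for $m=1,3$ therefore gives
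\[
\epsilon z\le\delta+K^2\tau_0|y| .
\]
Since $e^2K^3\tau_0^2<1/2$, the last two inequalities imply $\epsilon z\lesssim\delta$ and $|y|\lesssim\delta$. Consequently $\|\UU(\zeta)-\UU(\zeta')\|\lesssim\delta$ and $\|\ww(\zeta)-\ww(\zeta')\|\le K\epsilon z\lesssim\delta$. Subtracting in Eq.~\eqref{U} and using $\ee_0\perp\ee_{-2}$ proves Eq.~\eqref{lem2}. Finally, Eq.~\eqref{lem1} follows from Eq.~\eqref{elem}, from $|\tau^p-\tau'^p|\le|\zeta^p-\zeta'^p|$, and from $|e^{4i\Phi_0}-e^{4i\Phi_0'}|\le(4/p)|e^{ip\Phi_0}-e^{ip\Phi_0'}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rates}]
For $\tau\le1$ we have $\tau\asymp s$ and $\rho\asymp|X|$. By Eq.~\eqref{frame}, the Lemma applies to every template with $\|h-h'\|\le\lambda$, after multiplying $\delta$ by a constant.

\textit{Upper bounds.} With $u=|\tau-\tau'|$ we have $\hat\tau\asymp\tau+u$, and so
\begin{equation}
\label{gdiff}
|g(\tau)-g(\tau')|\asymp u(\epsilon+\beta\hat\tau+\hat\tau^3)\asymp u(\epsilon+\beta s+s^3)+\beta u^2+u^4 .
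\end{equation}
The Lemma thus gives $u\lesssim r$, which bounds $\Delta_\iota$. From Eq.~\eqref{chart},
\begin{equation}
\label{lnd}
\ln d_L=\ln\mathcal A-\ln|X|-2\ln(1+\tau^2),
\end{equation}
so $\Delta_{\ln d_L}\lesssim\delta+r(s+r)$. The last term of Eq.~\eqref{lem1} bounds $\Delta_{\Phi_0}$. The bound on $y$ fixes $\Phi_0+\psi$ to $O(\delta)$ and hence bounds $\Delta_\psi$.

\textit{Lower bounds.} If $X'=X$ and $\hat\tau\le2$, Eq.~\eqref{U} and (A) give
\[
\|h-h'\|\lesssim\rho\,|\zeta-\zeta'|\,(\epsilon+\beta\hat\tau+\hat\tau^3).
\]
For a large enough constant $C$, each of the following templates therefore lies within $\lambda$ of $h$:
\begin{itemize}
\item[(i)] $X'=X$, $\Phi_0'=\Phi_0$ and $\tau'=\tau+r/C$;
\item[(ii)] $X'=X$, $\tau'=\tau$ and $\Phi_0'-\Phi_0=\psi-\psi'=\min\{1,\delta/g(\tau)\}/C$;
\item[(iii)] $\zeta'=\zeta$ and $X'=(1+\delta)X$.
\end{itemize}
Together they attain all the orders in Eq.~\eqref{laws}.

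\textit{Worst case.} Put $t_*=s+r$. By the definition of $r$, we have $r(\epsilon+\beta t_*+t_*^3)\lesssim\delta$. This gives $rt_*\lesssim\delta/\beta$ and $(rt_*)^2\le rt_*^3\lesssim\delta$. Because $\epsilon+t_*^3\ge\epsilon^{2/3}t_*$, it also gives $rt_*\lesssim\delta\epsilon^{-2/3}$. The term $\delta$ obeys the same three bounds, since $\epsilon,\beta\le K$.

Conversely, choose $s=\min\{1,\max(\epsilon^{1/3},\delta^{1/4})\}$. Then $\epsilon\lesssim s^3$, and
\[
rs\gtrsim\min\big\{\delta^{1/2},\ (\delta^{1/2}\cdot\delta/\beta)^{1/2},\ \delta/(\beta+s^2)\big\}.
\]
Each entry is at least of the order of the right side of Eq.~\eqref{worst}.
\end{proof}

The detector entered only through Eq.~\eqref{frame}. Suppose that the other parameters are marginalized linearly, as in a Fisher analysis. Then $\|h-h'\|$ is replaced by the distance of $h-h'$ from their tangent space. Theorem~\ref{rates} remains valid with a smaller $\gamma$, provided that this tangent space contains no nonzero signal from $\mathcal S$.

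Equation~\eqref{worst} shows that, as far as the worst distance error is concerned, a modest eccentricity can do the work of the higher harmonics. The $m=0$ quadrupole takes over once $\beta\gtrsim\epsilon^{2/3}$.

\subsection{Sharp constants for circular orbits}

For circular equatorial orbits the response of LISA enters through the single number
\begin{equation}
\kappa=\sqrt{1-|\langle\chi\rangle|^2}\in[\gamma,1].
\end{equation}

\begin{theorem}
\label{sharp}
Let the orbit be circular and equatorial. Let $\epsilon\to0$ and $\delta\to0$ at any relative rate, with $K$ and $\gamma$ fixed. Then $\max\Delta_{\ln d_L}=[1+o(1)]\,x$, where $x$ is given parametrically by
\begin{equation}
\label{cross}
x=4\Big(\frac\epsilon\kappa\Big)^{2/3}\frac{\eta}{(1-\eta^4)^{1/3}},\qquad
\delta^2=\epsilon^2x\,\frac{\eta(3-\eta^2)}{1-\eta^2},\qquad 0<\eta<1 .
\end{equation}
For $\epsilon=0$, $x=2(\delta/\kappa)^{1/2}$. In particular,
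\begin{equation}
\label{limits}
x\simeq2\Big(\frac\delta\kappa\Big)^{1/2}\quad(\delta\gg\epsilon^{4/3}),\qquad
x\simeq\frac{2}{\sqrt3}\,\frac{\delta}{\kappa^{1/3}\epsilon^{2/3}}\quad(\delta\ll\epsilon^{4/3}).
\end{equation}
\end{theorem}

\begin{proof}
Considering $\eta\le1/2$ and $\eta\ge1/2$ separately in Eq.~\eqref{cross} shows that $x\asymp\min\{\delta^{1/2},\delta\epsilon^{-2/3}\}$. Hence $\delta/x\to0$.

Take a pair with $\|h-h'\|\le\lambda$ whose values of $\ln d_L$ differ by at least $x/2$. The Lemma and Eq.~\eqref{lnd} give $|\tau^2-\tau'^2|\gtrsim x$. Also $\hat\tau^2|\tau^2-\tau'^2|\le|\tau^4-\tau'^4|\lesssim\delta$. Therefore $\hat\tau\to0$, Eq.~\eqref{lem2} applies, and $\rho=[1+o(1)]|X|$. Expanding Eq.~\eqref{U} gives
\begin{equation}
\label{local}
\frac{H-H'}{X}=-y\,\ee_2+(\zeta^4-\zeta'^4)\ee_{-2}+(\zeta-\zeta')\ww_1+(\zeta-\zeta')^*\ww_3+o(\delta).
\end{equation}
Indeed, the omitted terms are $O(|y|\hat\tau)$ and $O(\epsilon\hat\tau|\zeta-\zeta'|)$.

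In the norm \eqref{norm}, only the first two terms interfere, and their overlap has modulus $|\langle\chi\rangle|$. Minimizing over $y$ turns the squared norm, divided by $\rho^2$, into
\begin{equation}
\label{reduced}
\kappa^2|\zeta^4-\zeta'^4|^2+4\epsilon^2|\zeta-\zeta'|^2+o(\delta^2).
\end{equation}
The minimizing $y$ is $O(\delta)$ and changes $\ln d_L$ by only $o(x)$. Both terms in Eq.~\eqref{reduced} are smallest when $\Phi_0'=\Phi_0$.

Put $w=2|\tau^2-\tau'^2|$, which is the difference in $\ln d_L$ up to a factor $1+o(1)$. Put also $\eta=|\tau-\tau'|/(\tau+\tau')\in(0,1]$. Then $4(\tau-\tau')^2=2w\eta$ and $\tau^2+\tau'^2=w(\eta+\eta^{-1})/4$. The leading part of Eq.~\eqref{reduced} becomes
\[
F(w,\eta)=2\epsilon^2w\eta+\frac{\kappa^2w^4}{64}\Big(\eta+\frac1\eta\Big)^2 .
\]
This function is convex in $\eta$. Its minimum lies at $w^3=64\epsilon^2\eta^3/[\kappa^2(1-\eta^4)]$ and equals $\epsilon^2w\eta(3-\eta^2)/(1-\eta^2)$. For $\epsilon=0$ the minimum lies at $\eta=1$ and equals $\kappa^2w^4/16$. Thus $\min_\eta F(x,\eta)=\delta^2$. Since $F(w,\eta)/w$ increases with $w$, the constraint $F\le[1+o(1)]\delta^2$ forces $w\le[1+o(1)]x$.

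Conversely, fix $0<p<1$ and take $w=px$, with equal phases and the minimizing $\eta$ and $y$. This pair has $F\le p\delta^2$ and $\hat\tau^2\lesssim\delta/x\to0$. So Eq.~\eqref{local} applies, and eventually $\|h-h'\|\le\lambda$. Letting $p\to1$ completes the proof. The limits \eqref{limits} correspond to $\eta\to1$ and $\eta\to0$.
\end{proof}

Higher harmonics therefore improve the worst distance error only when $\rho\gtrsim\epsilon^{-4/3}$. Well above this threshold the extremal pair lies at $\iota\simeq\sqrt2(\epsilon/\kappa)^{1/3}$, so the hardest source is not the face-on one.

We can now compare attainable errors with and without higher harmonics for the waveform \eqref{PN}. Let $\widetilde R_\xi$ be the ratio of the two values of $\Delta_\xi(1)$. Comparing Eq.~\eqref{laws} at $\beta=0$ with its value at $\epsilon=0$ gives, at every inclination,
\begin{equation}
\label{gain}
\widetilde R_\iota,\ \widetilde R_\psi,\ \widetilde R_{\Phi_0}\lesssim1+\epsilon\rho^{3/4},\qquad \widetilde R_{d_L}\lesssim\rho^{1/2}.
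\end{equation}
For $\iota$ and $d_L$ these orders are reached by a face-on source. There $\hat\tau\to0$ as $\rho\to\infty$, so Eq.~\eqref{local} also holds at fixed $\epsilon$. It gives $\Delta_\iota\simeq2(\delta/\kappa)^{1/4}$ and $\Delta_{\ln d_L}\simeq2(\delta/\kappa)^{1/2}$ for the quadrupole alone. With higher harmonics it gives $\Delta_\iota\simeq\delta/\epsilon$ and $\Delta_{\ln d_L}\simeq\delta$. Hence
\begin{equation}
\widetilde R_\iota\simeq2\kappa^{-1/4}\epsilon\,\rho^{3/4},\qquad \widetilde R_{d_L}\simeq2\kappa^{-1/2}\rho^{1/2}\qquad(\iota=0).
\end{equation}
For $\rho=100$, $\epsilon=0.4$ and $\kappa=1$, these leading terms are $25$ and $20$. A face-on distance gain of $10^5$ would need $\rho$ above $10^9$. The much larger ratios of Ref.~\cite{ZDL} reflect the failure of the Fisher approximation for the quadrupole-only waveform.

\subsection{Intrinsic parameters}

The masses and the spin are measured through the orbital phase $\varphi(t)$. In this subsection we make the usual approximation of dropping their amplitude derivatives, which are smaller by the number of cycles. Let $W_m(t)$ be the rate at which the pair $\pm m$ contributes to $\rho^2$, and put $\mu_m=W_m/W_2$.

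\begin{theorem}
\label{intrinsic}
For the waveform \eqref{PN} with $\chi=0$ and known sky position, every parameter $\xi$ that enters through a nonconstant change of $\varphi(t)$ has
\begin{equation}
1+\sum_{m=1,3}\frac{m^2}{4}\inf_t\mu_m\le R_\xi^2\le1+\sum_{m=1,3}\frac{m^2}{4}\sup_t\mu_m .
\end{equation}
\end{theorem}

\begin{proof}
Since $L$ is real, $\iota$ and $d_L$ decouple from all phase changes. The remaining Fisher form is
\[
\sum_m p_m\int W_{|m|}\,(m\,\delta\varphi+m\,\delta\Phi_0+2\delta\psi)^2dt,
\]
where the shares $p_m$ are independent of time and $p_m+p_{-m}=1$. Define $I_m=\min_q\int W_m(\delta\varphi+q)^2dt$, and eliminate $\delta\Phi_0$ and $\delta\psi$ by minimization. For the quadrupole alone the result is $4I_2$. With all harmonics, minimizing each term separately gives the lower bound $\sum_{m>0}m^2I_m\ge I_2\sum_{m>0}m^2\inf\mu_m$. Taking $\delta\psi=0$ and the $\delta\Phi_0$ that is optimal for $I_2$ gives the upper bound $I_2\sum_{m>0}m^2\sup\mu_m$. Inverting these inequalities between quadratic forms proves the claim.
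\end{proof}

From Eq.~\eqref{PN}, $\mu_3=\frac{81}{64}v^2s^2S_2/S_3$ and $\mu_1\le\frac{25}{64}v^2s^2S_2/S_1$. Where the noise is flat, $R_\xi^2\le1+3v_{\max}^2s^2$, in line with the small gains of Ref.~\cite{ZDL}. Heavier systems radiate on the low-frequency slope $S_n\propto f^{-4}$, and there
\begin{equation}
R_\xi^2\ge1+14.4\,v_{\min}^2s^2 .
\end{equation}
For an edge-on source with $v^2\ge0.2$, the errors of the masses and spin shrink by a factor of at least $1.9$. The independence of mass reported in Ref.~\cite{ZDL} thus does not extend to this regime.

\section{Conclusion}
\label{conclusion}

We have determined how well the distance and orientation of an EMRI can be measured at finite SNR. Equation~\eqref{laws} gives the optimal order of all four errors at every viewing angle, in terms of the two amplitudes $\epsilon$ and $\beta$. For circular orbits, Eq.~\eqref{cross} gives the worst distance resolution with its constant. It passes from a $\rho^{-1/2}$ law to an $\epsilon^{-2/3}\rho^{-1}$ law near $\rho\sim\epsilon^{-4/3}$. At $\rho\sim100$, higher harmonics improve face-on measurements by factors of a few tens. The inclination at which they stop helping follows a cube-root law, and their effect on masses and spin depends on the slope of the noise curve.

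All results are statements about the stationary-phase model \eqref{norm}. The finite-SNR lower bounds survive when further parameters are unknown. The upper bounds assume that those parameters are known or can be marginalized linearly, so they do not address the global EMRI search. We verified conditions (A) and (B) for the waveform \eqref{PN}, for quadrupole waveforms of arbitrary orbits, and for weak-field circular Teukolsky waveforms. For tabulated strong-field amplitudes, condition (B) and the value of $K$ remain to be checked.

\end{document}
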